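# A short proof that every planar graph is 1-defective (9,2)-paintable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Zhu proved that every planar graph is 1-defective (9,2)-paintable. We give a short, self-contained proof of a stronger statement. Replace each vertex of a planar graph by two adjacent copies. After deleting a set of edges that can cause at most one defect per copy, the resulting graph has Alon–Tarsi number at most 9. The proof combines Thomassen's two-case induction with one interpolation identity.

## 1. Introduction

All graphs are finite and simple. The *$d$-defective $(k,m)$-painting game* on a graph $G$ is played by Lister and Painter. Each vertex starts with $k$ tokens. In each round, Lister marks a nonempty set of vertices and removes one token from each. Painter then gives a new colour to a subset of the marked vertices that induces a subgraph of maximum degree at most $d$.

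Lister wins if, after some round, a vertex has no tokens and fewer than $m$ colours. Painter wins when every vertex has $m$ colours. If Painter has a winning strategy, $G$ is *$d$-defective $(k,m)$-paintable*.

**Theorem 1** (Han and Zhu [7]). *Every planar graph is 1-defective $(9,2)$-paintable.*

### Previous work

Thomassen [11] proved that planar graphs are 5-choosable, and Cushing and Kierstead [2] proved that they are 1-defective 4-choosable. Both results have been strengthened by the polynomial method of Alon and Tarsi [1], which Schauz [9, 10] extended to painting games. Zhu [12] showed that planar graphs have Alon–Tarsi number at most 5. Grytczuk and Zhu [4] lowered this bound to 4 after the deletion of a suitable matching, so planar graphs are 1-defective $(4,1)$-paintable. Gu and Zhu [6] simplified both proofs, and Kozik and Podkanowicz [8] gave another proof of Zhu's bound.

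These results assign one colour to each vertex, and list-colouring bounds cannot in general be doubled [3, 5]. To my knowledge, the only previous approach to Theorem 1 is that of [7]. In its arXiv version, it uses an auxiliary game with two kinds of tokens and three special boundary vertices. It has separate reductions for cut vertices, a triangular boundary, separating triangles and two kinds of chords. It ends with a four-phase strategy built around a subgraph called a trestle.

### What is new

Let $G[K_2]$ be obtained from $G$ by replacing each vertex by two adjacent *copies*, and each edge $vw$ by all four edges between the copies of $v$ and those of $w$. Call a set $M$ of edges of $G[K_2]$ *harmless* if

- no edge of $M$ joins the two copies of one vertex, and
- each copy is joined by edges of $M$ to copies of at most one vertex of $G$.

We regard the copies as variables. For a set $S$ of edges, put
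$$P(S)=\prod_{zz'\in S}(z-z'),$$
and write $P(H)=P(E(H))$ for a graph $H$. These integer polynomials are homogeneous. They are defined up to sign, which we ignore. A monomial *occurs* in a polynomial if its coefficient is nonzero.

**Theorem 2.** *For every planar graph $G$ there is a harmless set $M$ such that some monomial with all exponents at most $8$ occurs in $P(G[K_2]-M)$. That is, $G[K_2]-M$ has Alon–Tarsi number at most $9$.*

Theorem 2 and its proof are the new contribution. The induction involves no game and has only two cases: split along a chord, or delete one vertex. Theorem 1 follows by a general argument of Schauz, which we prove in a few lines in Section 3. Nothing is assumed beyond elementary facts about plane graphs.

The induction scheme is Thomassen's, in the polynomial form of [12]. The idea of lowering the exponent bound at boundary vertices incident with a deleted edge comes from [4]. Our use of pure powers is related to the replacement of $u-x$ by $u^2-x^2$ in [8]. The new ingredient is the use of identity (2) below on the two copies of a vertex. It selects the edges to delete, and a degree count shows that there are at most two of them.

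## 2. Proof of Theorem 2

We use two observations about polynomials $f$ and $g$.

**(A)** A monomial occurring in $fg$ is the product of a monomial occurring in $f$ and a monomial occurring in $g$.

**(B)** Suppose that $\mu_1$ occurs in $f$, that $\mu_2$ occurs in $g$, that $g$ is homogeneous, and that no variable of $\mu_2$ appears in $f$. Then $\mu_1\mu_2$ occurs in $fg$.

The first is clear. For the second, suppose $\mu_1\mu_2=\nu_1\nu_2$, where $\nu_1$ occurs in $f$ and $\nu_2$ occurs in $g$. Then $\mu_2$ divides $\nu_2$ and has the same degree, so $\nu_2=\mu_2$ and $\nu_1=\mu_1$. Hence there is no cancellation.

A *near-triangulation* is a plane graph whose outer face is bounded by a cycle and whose other faces are triangles. We also count a single edge as a near-triangulation. A copy is *touched* by $M$ if it is an end of an edge of $M$.

**Proposition 3.** *Let $G$ be a near-triangulation and $ab$ an edge of its outer boundary $C$. Let $E$ consist of all edges of $G[K_2]$ except the six among the copies of $a$ and $b$. Then there are a harmless set $M\subseteq E$ and a monomial $\mu$ occurring in $P(E\setminus M)$ such that:*

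1. *the copies of $a$ and $b$ are untouched by $M$ and have exponent $0$ in $\mu$;*
2. *each copy of another vertex of $C$ has exponent at most $5$, and at most $4$ if it is touched by $M$;*
3. *every copy has exponent at most $8$.*

*Proof.* We use induction on $|V(G)|$. If $G$ is the edge $ab$, take $M=\emptyset$ and $\mu=1$. Otherwise $C$ is a cycle.

**Case 1: $C$ has a chord $a'b'$.** The chord splits $G$ into two smaller near-triangulations $G_1$ and $G_2$, with $ab$ in $G_1$. Apply induction to $(G_1,ab)$ and $(G_2,a'b')$, obtaining $E_i,M_i,\mu_i$ for $i=1,2$. Then $E$ is the disjoint union of $E_1$ and $E_2$.

The two sides share only the copies of $a'$ and $b'$. These are untouched by $M_2$ and absent from $\mu_2$. So $M=M_1\cup M_2$ is harmless, and $\mu=\mu_1\mu_2$ satisfies conditions 1–3. By (B), $\mu$ occurs in
$$P(E_1\setminus M_1)\,P(E_2\setminus M_2)=P(E\setminus M).$$

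**Case 2: $C$ has no chord.** Let $b,a,v,w$ be consecutive along $C$, where $w=b$ if $C$ is a triangle. All neighbours of $v$ other than $a$ and $w$ are interior vertices. The graph $G-v$ is a near-triangulation, on whose boundary these interior neighbours replace $v$. Apply induction to $(G-v,ab)$, obtaining $E',M',\mu'$.

Let $x,y$ be the copies of $v$, let $w_1,w_2$ be the copies of $w$, and let $U$ be the set of copies of the interior neighbours of $v$. We seek a monomial that does not involve the copies of $a$. We may therefore set those two variables to $0$ in every polynomial for the rest of this case. With $Q=P(E'\setminus M')$, we have
$$P(E\setminus M')=Q\,F\prod_{u\in U}(u-x)(u-y), \tag{1}$$
where
$$F=(x-y)\,x^2y^2\,(x-w_1)(x-w_2)(y-w_1)(y-w_2).$$

*Step 1: replace each factor $(u-x)(u-y)$ by a power of $u$.* For $u\in U$, put $r(u)=4$ if $u$ is touched by $M'$, and $r(u)=3$ otherwise. The polynomial $F$ is homogeneous and $x^5y^4$ occurs in it. By (B),
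$$\tau=\mu'\,x^5y^4\prod_{u\in U}u^{r(u)}\qquad\text{occurs in}\qquad Q\,F\prod_{u\in U}u^{r(u)}.$$
Each $u\in U$ has exponent at most $4+4$ or $5+3$ in $\tau$, according as it is touched or not. Hence the pair $(M',\tau)$ satisfies conditions 1–3 for $G$.

*Step 2: recover the factors by interpolation.* There is a polynomial $q_r$ such that
$$u^r=\underbrace{(u-x)(u-y)\,q_r(u,x,y)}_{\text{type }0}\;+\;\underbrace{(u-x)\,\frac{x^r-y^r}{x-y}}_{\text{type }1}\;+\;\underbrace{x^r}_{\text{type }2}, \tag{2}$$
because the sum of the last two terms agrees with $u^r$ at $u=x$ and at $u=y$.

Substitute (2) for each $u^{r(u)}$ and expand. For some choice of one summand $T_u$ for each $u\in U$, the monomial $\tau$ occurs in
$$R=Q\,F\prod_{u\in U}T_u .$$
Give $u$ the type of $T_u$, and let $n_i$ be the number of elements of $U$ of type $i$.

Every $u$ of type 1 or 2 has $r(u)=3$, and so is untouched by $M'$. Indeed, if $r(u)=4$, then $R$ is divisible by $x^2y^2(x^4-y^4)$ or by $x^6$. Every monomial of $R$ is then divisible by $x^6$ or $y^6$, but $\tau$ is not.

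It follows that $R$ is divisible by $(x-y)x^2y^2s$, where
$$s=(x^2+xy+y^2)^{n_1}\,x^{3n_2}.$$
This divisor is a homogeneous polynomial in $x,y$ of degree $5+2n_1+3n_2$. Since $\tau$ has total degree $9$ in $x,y$, we get
$$2n_1+3n_2\le 4.$$

*Step 3: delete the edges whose factors are missing.* There are four possibilities. Define $N$ by the following table, in which $u$ and $u'$ denote the elements of nonzero type.

| $(n_1,n_2)$ | $(0,0)$ | $(1,0)$ | $(0,1)$ | $(2,0)$ |
|---|---|---|---|---|
| $N$ | $\emptyset$ | $\{uy\}$ | $\{ux,\,uy\}$ | $\{uy,\,u'x\}$ |
| $\deg s$ | $0$ | $2$ | $3$ | $4$ |

In the last case, also replace the factor $u'-x$ of $R$ by $u'-y$. This changes $R$ by a multiple of $(x-y)^2x^2y^2s$, which is homogeneous of degree $10$ in $x,y$. So the coefficient of $\tau$ does not change.

Put $M=M'\cup N$. This set is harmless, because $N$ is harmless and the ends of its edges are untouched by $M'$. Comparing with (1), we see that $R$ is now a multiple of $s\,P(E\setminus M)$. By (A), there are monomials $\sigma$ occurring in $s$ and $\mu$ occurring in $P(E\setminus M)$ such that $\sigma\mu$ divides $\tau$.

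The pair $(M,\mu)$ inherits conditions 1–3 from $(M',\tau)$, except possibly at newly touched boundary copies. The only candidates are $x$ and $y$, and the exponent of $y$ is at most $4$ already.

If $x$ is touched, the table gives $\deg\sigma\ge3$, so $\mu$ has total degree at most $6$ in $x,y$. Also $y^2$ divides $\mu$, because $F$ divides $P(E\setminus M)$. Hence the exponent of $x$ is at most $4$, as required. ∎

*Proof of Theorem 2.* By (A), the statement passes to subgraphs, so we may assume that $G$ is a plane triangulation. Apply Proposition 3 with any outer edge $ab$. Let $K$ be the set of six edges among the copies of $a$ and $b$, and let $\nu$ be any monomial occurring in $P(K)$. Its exponents are at most $3$. By condition 1 and (B), $\nu\mu$ occurs in
$$P(K)\,P(E\setminus M)=P(G[K_2]-M).$$
Since $\nu$ and $\mu$ share no variable, all exponents of $\nu\mu$ are at most $8$. ∎

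## 3. Proof of Theorem 1

Let $H$ be a graph, with its vertices regarded as variables, and let $t:V(H)\to\mathbb Z$. Call $(H,t)$ *safe* if some monomial occurring in $P(H)$ has exponent less than $t(z)$ at every vertex $z$. In particular, safety implies $t(z)\ge1$ for all $z$.

The next lemma is the one-round form of Schauz's theorem [9, 10].

**Lemma 4.** *If $(H,t)$ is safe and $A\subseteq V(H)$, then there is an independent set $X\subseteq A$ such that $(H-X,\ t-\mathbf 1_A)$ is safe.*

*Proof.* Let $\mu=\prod_z z^{e(z)}$ witness safety. Write $[z^j]f$ for the coefficient of $z^j$ in $f$, a polynomial in the other variables. Apply to $P(H)$ the operator $[z^{e(z)}]$ for each $z\notin A$, and the operator
$$f\ \longmapsto\ \sum_{j\ge e(z)}[z^j]f\;=\;f|_{z=1}-\sum_{j<e(z)}[z^j]f \tag{3}$$
for each $z\in A$. Only multiples of $\mu$ contribute. By homogeneity, the result is the coefficient of $\mu$, which is nonzero.

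Now expand using the right side of (3), and choose a nonzero term. Let $X\subseteq A$ be the set of variables put equal to $1$ in that term. Then $P(H)|_{X=1}$ contains a monomial with exponent $e(z)$ for $z\notin A$ and exponent less than $e(z)$ for $z\in A\setminus X$.

Since $P(H)|_{X=1}$ is nonzero, $X$ is independent. Since it is a multiple of $P(H-X)$, observation (A) gives the required monomial. ∎

*Proof of Theorem 1.* Take $M$ from Theorem 2. Painter keeps a graph $H$ of unused copies, initially $G[K_2]-M$. For a copy $z$ of a vertex $v$, let $t(z)$ be the current number of tokens at $v$. Initially $t\equiv9$, so $(H,t)$ is safe.

In each round, let $A$ be the set of unused copies of the marked vertices. Painter takes $X$ from Lemma 4, colours the vertices that have a copy in $X$, and deletes $X$ from $H$. The new pair $(H,t)$ is safe.

This move is legal. If adjacent vertices are coloured through copies $z,z'\in X$, then $zz'\in M$, because $X$ is independent. As $M$ is harmless, each vertex coloured in this round has at most one neighbour coloured in this round.

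The two copies of a vertex are adjacent in $G[K_2]-M$, so they are never used in the same round. A vertex with fewer than two colours therefore has an unused copy, and by safety it still has a token. Thus Lister never wins. Every round uses a token, so the game ends, and Painter wins. ∎

**Remark.** The strategy gives more than Theorem 1 asks. Adjacent vertices can share a colour only if $M$ joins a copy of one to a copy of the other. Such edges form a subgraph of $G$ of maximum degree at most $2$ that is fixed before the game begins.
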